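\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[a4paper, left=2.5cm, right=3cm, top=3cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{ThmMain*}{Theorem \ref{Thm_main}}
\newtheorem*{ThmList*}{Theorem \ref{Thm_list}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MS}{\mathbb{A}}
\newcommand{\App}{\mathcal{A}}
\newcommand{\sW}{\overline{W}}
\newcommand{\seg}{\mathrm{seg}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\conv}{\mathrm{conv}}
\numberwithin{equation}{section}

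\begin{document}

\title{The classification of generalized affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Euclidean buildings of dimension at least three were classified by Bruhat and Tits. We solve the corresponding problem for Bennett's affine $\Lambda$-buildings, whose metric takes values in an ordered abelian group of arbitrary rank. The $\Lambda$-buildings with a given irreducible Moufang building at infinity correspond bijectively to the equipollence classes of $\Lambda$-valuations of its root datum. In dimension at least three we deduce an explicit list in terms of Krull valuations of fields, skew fields and octonion algebras. No completeness, Henselian or finiteness hypothesis is needed. On the way we show that the commutator axiom for valuations follows from the other axioms, except possibly for hexagons and octagons. As an application, the double coset form of Kostant's convexity theorem holds for every everywhere branching irreducible $\Lambda$-building of dimension at least three.
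\end{abstract}

\maketitle

\section{Introduction}

Bruhat and Tits \cite{BT} attach a Euclidean building to every root datum with a real valuation. In \cite{TitsComo} Tits proved the converse: an irreducible Euclidean building of dimension at least three with thick building at infinity always arises in this way. Together with the classification of spherical buildings, this reduces such a space to a division algebra, possibly a form over it, and a real valuation.

Many fields carry natural valuations whose value groups do not embed in $\R$. Higher-dimensional local fields and non-Archimedean real closed fields are examples. The geometries belonging to such valuations are the affine $\Lambda$-buildings. One would like to know whether, in higher dimension, all of them are algebraic, and which algebraic data occur. This paper answers both questions.

\subsection*{Generalized affine buildings}
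Affine $\Lambda$-buildings, also called generalized affine buildings, were introduced by Bennett \cite{Bennett}. He constructed the examples belonging to $\mathrm{SL}_n$, the spherical building at infinity, and the trees of its walls and panels. Hitzelberger developed the local theory and proved a version of Kostant's convexity theorem \cite{Convexity}. She describes Bennett's results as steps towards a classification, and her thesis \cite{Thesis} adds another one, the extension of tree-preserving isomorphisms at infinity.

Several constructions are known. Kramer and Tent \cite{KT} and Appenzeller \cite{Appenzeller} obtain $\Lambda$-buildings from groups over real closed fields. Schwer and Struyve \cite{SS} obtain them by base change. H\'ebert, Izquierdo and Loisel \cite{HIL} associate a space to any valued root datum and verify all the axioms but one, the condition (CO) on opposite germs. They prove (CO) for quasi-split groups, over a field which is Henselian unless the group is split. Struyve \cite{Struyve} relates epimorphisms of Moufang buildings to valuations of arbitrary rank. To our knowledge, no classification of $\Lambda$-buildings has been given for non-Archimedean $\Lambda$.

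\subsection*{Classification}
Let $\Delta$ be a thick irreducible Moufang spherical building of rank at least two, and let $G$ be the group generated by its root groups. Recall that the Moufang property is automatic in rank at least three. A $\Lambda$-building \emph{over} $\Delta$ is a $\Lambda$-building whose building at infinity is identified with $\Delta$. Valuations and their equipollence are defined in \ref{Def_valuation}.

\begin{ThmMain*}
The action of $G$ on $\Delta$ extends uniquely to every $\Lambda$-building over $\Delta$. The isomorphism classes of $\Lambda$-buildings over $\Delta$ correspond bijectively to the equipollence classes of $\Lambda$-valuations of the root datum of $\Delta$.
\end{ThmMain*}

In rank at least three $\Delta$ is coordinatized by an alternative division ring $K$, and we determine all valuations. The notation of the following list is explained in Section~\ref{Sec_list}. In particular $f$ is the bilinear or skew-hermitian form belonging to $q$.

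\begin{ThmList*}
Let $\Delta$ be a thick irreducible spherical building of rank at least three. The isomorphism classes of $\Lambda$-buildings over $\Delta$ correspond bijectively to the valuations $\nu:K\to\Lambda\cup\{\infty\}$ satisfying the following condition.
\begin{enumerate}
\item Types $A_n$, $D_n$, $E_n$: no condition.
\item Polar spaces of a quadratic form $q$: \ $2\nu(f(a,b))\geq\nu(q(a))+\nu(q(b))$ for all $a,b\in L$.
\item Polar spaces of an involution $\sigma$ and a pseudo-quadratic form $q$: \ $\nu\circ\sigma=\nu$, and $2\nu(f(a,b))\geq\nu(t)+\nu(s)$ for all $(a,t),(b,s)\in T$.
\item Octonion polar spaces and type $F_4$: \ $\nu\circ\sigma=\nu$.
\end{enumerate}
\end{ThmList*}

For $\Lambda=\R$ these are the results of \cite{BT, TitsComo}; see also \cite{Weiss, HKW}.

\subsection*{Outline of proof}
The passage from a building to a valuation follows the plan of \cite{TitsComo}. Each panel at infinity carries a $\Lambda$-valued cross ratio. Root elations preserve the cross ratios, and therefore extend to the affine building. Their fixed half-apartments define the valuation.

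In the other direction we use the quotient construction and the factorizations of parahoric subgroups from \cite{BT}, which were carried over to ordered groups in \cite{HIL}. The obstacle is that segments are neither compact nor connected. We prove a normal form for sectors, which gives (CO) directly. It also shows that the points of an apartment which share an apartment with a given point form a finite union of polyhedra. For such sets connectedness is a first-order property and can be transferred from $\R$ to $\Lambda$. Hence any two points lie in an apartment, and the characterization of buildings in \cite{BSS} applies.

The list is obtained without checking commutator estimates type by type. We show in Theorem~\ref{Thm_criterion} that a valuation is the same as a family of ultrametric norms on the simple root groups, subject to one identity for each oriented edge of the diagram.

\subsection*{Organization of the paper}
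Section~\ref{Sec_model} introduces the model space and the transfer lemma. Section~\ref{Sec_buildings} treats cross ratios and the extension of isomorphisms. In Section~\ref{Sec_roots} we pass from buildings to valuations, and in Section~\ref{Sec_construction} we go back. The two directions are combined in Section~\ref{Sec_main}. Sections~\ref{Sec_criterion} and~\ref{Sec_list} make the classification explicit. Section~\ref{Sec_application} returns to convexity, and Section~\ref{Sec_loose} records what is left open.

\section{The model space}\label{Sec_model}

Let $F$ be a subfield of $\R$ and $V$ a finite-dimensional $F$-vector space. Let $\Phi$ be a reduced root system spanning $V^*$, not necessarily crystallographic, with coroots $\alpha^\vee\in V$ and Weyl group $\sW$. Let $\Lambda\neq 0$ be a totally ordered abelian group which is an $F$-vector space, such that positive scalars preserve the order. For crystallographic $\Phi$ one can take $F=\Q$.

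\begin{definition}
The \emph{model space} is $\MS=V\otimes_F\Lambda$, with the product of the order topologies. Its \emph{affine Weyl group} is $W=\MS\rtimes\sW$. For $\alpha\in\Phi$ and $k\in\Lambda$ we have the \emph{half-apartment}
$$D(\alpha,k)=\{x\in\MS:\alpha(x)+k\geq 0\}$$
and the reflection $r_{\alpha,k}(x)=x-(\alpha(x)+k)\alpha^\vee$ in its \emph{wall}. A \emph{polyhedron} is an intersection of finitely many half-apartments.
\end{definition}

Multiplying a $\sW$-orbit of roots by a positive element of $F$ changes neither $W$ nor the set of half-apartments.

\begin{notation}
Let $\Sigma_0$ be the Coxeter complex of $\sW$. A chamber $c$ of $\Sigma_0$ has an opposite chamber $-c$, a positive system $\Phi_c$ and a closed cone $C_c\subset\MS$. We identify a root $\alpha$ with the half $\{c:\alpha\in\Phi_c\}$ of $\Sigma_0$. The sets $x+C_c$ are the \emph{sectors}, or Weyl chambers, based at $x$. The \emph{segment} $\seg(x,y)$ is the smallest polyhedron containing $x$ and $y$. If $y\in x+C_c$, it equals $(x+C_c)\cap(y-C_c)$.
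\end{notation}

\begin{lemma}\label{Lem_transfer}
Let $\Omega=\Omega_1\cup\dots\cup\Omega_m$ be a non-empty union of polyhedra.
\begin{enumerate}
\item If $\Omega$ is open, then $\Omega=\MS$.
\item Let $\tau:\Omega\to\MS$ agree on each $\Omega_k$ with some $w_k\in W$. Suppose that, for all $x,y\in\Omega$, the segment $\seg(x,y)$ lies in $\Omega$ and $\tau$ agrees on it with an element of $W$. Then $\Omega$ is a polyhedron and $\tau=w_k|_\Omega$ for some $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $m$, the roots used to define each $\Omega_k$, and the linear parts of the $w_k$. Quantify over the remaining constants. A polyhedron needs at most one inequality for each root, and $\sW$ is finite. So both assertions become first-order sentences in the language of ordered $F$-vector spaces. The theory of non-zero ordered $F$-vector spaces is complete \cite[Chapter 1, \S7]{vdD}. We may therefore assume $\Lambda=\R$.

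Now (1) says that $\MS$ is connected. In (2) the set $\Omega$ is convex and $\tau$ preserves Euclidean distances, so $\tau$ is affine. Some $\Omega_k$ has the same affine hull $E$ as $\Omega$. It follows that $\tau=w_k|_\Omega$ and that $E$ is an intersection of walls. The relative boundary of $\Omega$ lies in the union of the relative boundaries of those $\Omega_l$ which span $E$. Hence $\Omega$ has finitely many facets, each in a wall not containing $E$. Thus $\Omega$ is a polyhedron.
\end{proof}

\section{Generalized affine buildings and cross ratios}\label{Sec_buildings}

\subsection{Definition and basic properties}
Let $X$ be a set covered by the images of a family $\App$ of injective \emph{charts} $\MS\to X$. These images are the \emph{apartments}. Sectors, walls and half-apartments are transported by charts. Two sectors based at $x$ have the same \emph{germ} if they agree near $x$. Two germs at $x$ are \emph{opposite} if they are the germs of opposite sectors of one apartment.

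\begin{definition}\label{Def_building}
The pair $(X,\App)$ is a \emph{generalized affine building}, or \emph{$\Lambda$-building}, if the following hold.
\begin{enumerate}[leftmargin=3.2em]
\item[(A1)] $\App\circ W=\App$.
\item[(A2)] For $f,g\in\App$ the set $f^{-1}(g(\MS))$ is a polyhedron, and on it $g^{-1}\circ f$ agrees with an element of $W$.
\item[(A3)] Any two points lie in an apartment.
\item[(GG)] Any two germs of sectors at the same point lie in an apartment.
\item[(CO)] Two sectors with opposite germs lie in a unique apartment.
\end{enumerate}
An \emph{isomorphism} is a bijection carrying one atlas onto the other.
\end{definition}

By \cite[Theorem 3.3]{BSS} this is equivalent to Bennett's definition, which is the one used in \cite{Convexity}. That definition also allows a subgroup of $W$ with fewer translations. Replacing $\App$ by $\App\circ W$ then changes neither the apartments nor the metric; see also Remark~\ref{Rem_T}.

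An \emph{isomorphism of apartments} is a map $g\circ f^{-1}$ with charts $f,g$. If $A\cap A'$ contains a sector, there is exactly one isomorphism $A\to A'$ fixing $A\cap A'$. We call it \emph{canonical}. We use the following facts from \cite{Bennett}, \cite[Section 4]{Convexity} and \cite[Theorem 3.3]{BSS}.

\begin{enumerate}[leftmargin=3.2em]
\item[(B1)] The parallel classes of sectors are the chambers of a spherical building $\partial X$ of type $\sW$. The map $A\mapsto\partial A$ is a bijection between the apartments of $X$ and those of $\partial X$. We write $\Sigma\mapsto A_\Sigma$ for its inverse.
\item[(B2)] Each chamber $c$ of $\partial X$ is represented by exactly one sector based at a given point $x$. We denote its germ by $\pi_x(c)$.
\item[(B3)] If two apartments meet in a half-apartment, their symmetric difference together with the bounding wall is an apartment.
\end{enumerate}

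\subsection{Marks and cross ratios}
From now on $\partial X$ is thick. We regard panels and apartments of $\partial X$ as sets of chambers.

Let $p$ be a panel meeting the apartment $\Sigma$ in the chambers $c_1,c_2$. A third chamber $e\in p$ is called a \emph{mark} of $\Sigma$, on the wall through $p$. Let $\alpha_i$ be the half of $\Sigma$ which is bounded by this wall and contains $c_i$. There is a unique apartment $\Sigma_i$ containing $\alpha_i$ and $e$. The apartments $\Sigma_1$ and $\Sigma_2$ share a third half $\eta\ni e$.

By (A2) and (B3) the apartments $A_\Sigma$, $A_{\Sigma_1}$, $A_{\Sigma_2}$ meet pairwise in half-apartments with a common wall $M(\Sigma,e)$. Marks with the same $\eta$ are \emph{equivalent}, and they define the same wall. Each panel on the wall through $p$ contains exactly one mark equivalent to $e$.

\begin{lemma}\label{Lem_germ}
For $x\in A_\Sigma$ we have $\pi_x(e)=\pi_x(c_1)$ if and only if $x\notin A_{\Sigma_1}$.
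\end{lemma}
\begin{proof}
If $x\in A_{\Sigma_1}$, then $e$ and $c_1$ are represented by distinct sectors of this apartment at $x$. Otherwise $x$ is interior to $A_\Sigma\cap A_{\Sigma_2}$, and the canonical isomorphism $A_\Sigma\to A_{\Sigma_2}$ takes $c_1$ to $e$.
\end{proof}

\begin{lemma}\label{Lem_transport}
If $\Sigma'$ is another apartment containing $c_1$ and $c_2$, the canonical isomorphism $A_\Sigma\to A_{\Sigma'}$ takes $M(\Sigma,e)$ to $M(\Sigma',e)$.
\end{lemma}
\begin{proof}
The polyhedron $A_\Sigma\cap A_{\Sigma'}$ is defined by roots containing both $c_1$ and $c_2$. These roots are strictly positive on the interior directions of the common face of $c_1$ and $c_2$. So the polyhedron meets every wall parallel to $M(\Sigma,e)$. By Lemma~\ref{Lem_germ}, the open sides of $M(\Sigma,e)$ and $M(\Sigma',e)$ towards $c_2$ have the same intersection with it.
\end{proof}

\begin{definition}
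For distinct $c_1,c_2\in p$ and $e,e'\in p\setminus\{c_1,c_2\}$ the \emph{cross ratio} is
$$\omega(c_1,c_2;e,e')=\alpha_1(M(\Sigma,e))-\alpha_1(M(\Sigma,e'))\in\Lambda .$$
It is computed in a chart of any apartment $A_\Sigma$ with $c_1,c_2\in\Sigma$.
\end{definition}

By Lemma~\ref{Lem_transport} the choice of $\Sigma$ does not matter. This is the cross ratio of Bennett's panel tree, but the tree itself will not be needed.

\begin{lemma}\label{Lem_perspectivity}
The projection between two opposite panels preserves $\omega$.
\end{lemma}
\begin{proof}
Write the projection as $c\mapsto\bar c$. The chambers $c_1$ and $\bar c_2$ are opposite. The apartment $\Sigma$ containing them also contains $c_2$ and $\bar c_1$, and $\bar c_i\in\alpha_i$. The marks $e$ and $\bar e$ of $\Sigma$ are equivalent, and so are $e'$ and $\bar e'$.
\end{proof}

\subsection{Extension of isomorphisms}
The next proposition goes back to Tits \cite{TitsComo} for $\Lambda=\R$. A version for general $\Lambda$, phrased with trees, is in \cite{Thesis}. We prove the form that we need.

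\begin{prop}\label{Prop_extension}
Let $X,X'$ be $\Lambda$-buildings modeled on $\MS$ with thick buildings at infinity. Every type-preserving isomorphism $g:\partial X\to\partial X'$ which preserves $\omega$ is induced by a unique isomorphism $X\to X'$.
\end{prop}
\begin{proof}
\emph{Step 1. For each $\Sigma$ there is a unique isomorphism $g_\Sigma:A_\Sigma\to A_{g\Sigma}$ which induces $g$ and takes $M(\Sigma,e)$ to $M(g\Sigma,ge)$ for all marks $e$.}

Choose a chamber $c\in\Sigma$ and one mark in each of its panels. The corresponding walls meet in a single point. Hence exactly one isomorphism $g_\Sigma$ induces $g$ and respects these marks. Call a wall of $\Sigma$ \emph{good} if $g_\Sigma$ respects one mark on it. Then it respects all marks on that wall, since up to equivalence they lie in one panel and $g$ preserves $\omega$.

Let $m\neq m'$ be good walls with marks $e$ and $d$, and let $\Sigma_1,\Sigma_2$ be the apartments defined by $e$. Replace $d$ by an equivalent mark in a panel having two chambers in $\Sigma\cap\Sigma_1$. This is possible because $m'\neq m$. Now $d$ is also a mark of $\Sigma_1$. In the same way pass from $\Sigma_1$ to $\Sigma_2$, and from $\Sigma_2$ back to $\Sigma$. We obtain a mark $d'$ of $\Sigma$.

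The composite of the three canonical isomorphisms is the reflection of $A_\Sigma$ in $M(\Sigma,e)$. By Lemma~\ref{Lem_transport} it takes $M(\Sigma,d)$ to $M(\Sigma,d')$. The construction of $d'$ takes place in $\partial X$, so the same relation holds for $ge$, $gd$ and $gd'$. Hence $g_\Sigma$ respects $d'$, and the reflection of $m'$ in $m$ is good. Since the walls of $c$ are good, all walls are.

\emph{Step 2. If $\Sigma$ and $\Sigma_1$ meet in a half, then $g_\Sigma=g_{\Sigma_1}$ on $A_\Sigma\cap A_{\Sigma_1}$.}

Composing $g_{\Sigma_1}$ with the two canonical isomorphisms gives an isomorphism $A_\Sigma\to A_{g\Sigma}$ inducing $g$. By Lemma~\ref{Lem_transport} it respects the marks on all walls other than the boundary of the half. On that wall it respects $e$, because $M(\Sigma,e)=M(\Sigma_1,c_2)$. So it equals $g_\Sigma$.

\emph{Step 3. Two apartments $A_\Sigma$, $A_{\Sigma'}$ through $x$ are joined by a chain of apartments through $x$ in which neighbours meet in a half-apartment.}

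For any mark $e$ of $\Sigma$, one of $A_{\Sigma_1}$ and $A_{\Sigma_2}$ contains $x$. Following a gallery from $\Sigma$ to $\Sigma'$, we may therefore assume that they share a chamber. If $\Sigma\neq\Sigma'$, choose adjacent chambers $c_1\in\Sigma\cap\Sigma'$ and $e\in\Sigma'\setminus\Sigma$. Every chamber of $\Sigma\cap\Sigma'$ projects to $c_1$ in their common panel. Hence $\Sigma_1$ contains $\Sigma\cap\Sigma'$ and $e$. As $x\in A_{\Sigma'}$, we have $\pi_x(e)\neq\pi_x(c_1)$, and Lemma~\ref{Lem_germ} gives $x\in A_{\Sigma_1}$. We conclude by induction on $|\Sigma'\setminus\Sigma|$.

By Steps 2 and 3 the maps $g_\Sigma$ define a map $X\to X'$ taking charts to charts. Its inverse comes from $g^{-1}$. Any isomorphism inducing $g$ respects marks, so uniqueness follows from Step 1.
\end{proof}

\section{Root groups and valuations}\label{Sec_roots}

\begin{notation}\label{Not_Moufang}
Let $\Delta$ be a thick irreducible Moufang building of type $\sW$ and rank at least two. Identify one of its apartments with $\Sigma_0$. The \emph{root group} $U_\alpha$ consists of the automorphisms which act trivially on every panel having two chambers in $\alpha$. Put $U_\alpha^*=U_\alpha\setminus\{1\}$ and $U^c=\langle U_\alpha:\alpha\in\Phi_c\rangle$. Let $G$ be generated by all root groups. Let $N$ and $H$ be the setwise and the pointwise stabilizer of $\Sigma_0$ in $G$. We write $[u,v]=uvu^{-1}v^{-1}$.
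\end{notation}

We recall the standard properties of these groups; see \cite[Chapter 7]{AB} and \cite{TW}.

\begin{enumerate}[leftmargin=3.2em]
\item[(M1)] $G$ is transitive on apartments and $N/H=\sW$. If a panel $p$ meets $\alpha$ in the single chamber $c_1$, then $U_\alpha$ is sharply transitive on $p\setminus\{c_1\}$.
\item[(M2)] For $u\in U_\alpha^*$ there are unique $u',u''\in U_{-\alpha}^*$ such that $m(u)=u'uu''$ lies in $N$ and induces $s_\alpha$. We have $m(u')=m(u'')=m(u)=m(u^{-1})^{-1}$. These elements generate $N$. The group $H$ is generated by the $m(v)^{-1}m(u)$ with $u,v\in U_\alpha^*$, where $\alpha$ runs through a basis of $\Phi$.
\item[(M3)] Let $c_0,\dots,c_k$ be a minimal gallery in $\Sigma_0$, and let $\beta_j$ contain $c_{j-1}$ but not $c_j$. Then multiplication $U_{\beta_1}\times\dots\times U_{\beta_k}\to G$ is injective and its image is a group. For $\beta\neq\pm\alpha$ we have $[U_\alpha,U_\beta]\subset\prod U_\gamma$. Here $\gamma$ runs, in angular order, through the roots $\lambda\alpha+\mu\beta$ with $\lambda,\mu>0$.
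\item[(M4)] The stabilizer of $c$ is $U^cH$, and $G=U^cNU^c$. Moreover $U^c\cap U^{-c}=1$ and $N\cap U^cU^{-c}=1$.
\end{enumerate}

\begin{definition}\label{Def_valuation}
A \emph{$\Lambda$-valuation} of the root datum of $\Delta$ is a family $\varphi$ of maps $\varphi_\alpha:U_\alpha^*\to\Lambda$, extended by $\varphi_\alpha(1)=\infty$, with the following properties.
\begin{enumerate}[leftmargin=3.2em]
\item[(V1)] Each set $U_{\alpha,k}=\{u\in U_\alpha:\varphi_\alpha(u)\geq k\}$ is a subgroup.
\item[(V2)] For $\beta\neq\pm\alpha$ we have $[u,v]\in\prod U_{\lambda\alpha+\mu\beta,\,\lambda k+\mu l}$ for all $u\in U_{\alpha,k}$, $v\in U_{\beta,l}$. The product is taken as in (M3).
\item[(V3)] $\varphi_{s_\alpha\beta}\big(m(u)\,v\,m(u)^{-1}\big)=\varphi_\beta(v)-\beta(\alpha^\vee)\varphi_\alpha(u)$ for all $\alpha,\beta\in\Phi$, $u\in U_\alpha^*$, $v\in U_\beta^*$.
\end{enumerate}
Two valuations are \emph{equipollent} if $\varphi'_\alpha=\varphi_\alpha+\alpha(a)$ for some $a\in\MS$ and all $\alpha$.
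\end{definition}

This is the notion of \cite[6.2]{BT}, written for reduced root systems and without a non-triviality condition. We drop the index of $\varphi_\alpha$ when it is clear. For $u\in U_\alpha^*$ we put $D(u)=D(\alpha,\varphi(u))$, and call its wall the \emph{wall of $u$}.

\begin{lemma}\label{Lem_V3}
A family of maps $\varphi_\alpha:U_\alpha^*\to\Lambda$ satisfies \textup{(V3)} if and only if $N$ acts on $\MS$ through $W$ so that each $m(u)$ is the reflection in the wall of $u$. In this case $nD(v)=D(nvn^{-1})$ for $n\in N$, and in \textup{(M2)} we have
\begin{equation}\label{Equ_m}
\varphi(u')=\varphi(u'')=-\varphi(u).
\end{equation}
\end{lemma}
\begin{proof}
For $n\in N$ there is at most one $w\in W$ with $wD(v)=D(nvn^{-1})$ for all non-trivial root elements $v$. Axiom (V3) says that for $n=m(u)$ the reflection in the wall of $u$ is such an element. Since the $m(u)$ generate $N$, we obtain the action. The converse follows from $m(nvn^{-1})=n\,m(v)\,n^{-1}$. Equation \eqref{Equ_m} follows from $m(u')=m(u'')=m(u)$.
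\end{proof}

Let now $X$ be a $\Lambda$-building \emph{over} $\Delta$. By this we mean that a type-preserving identification $\partial X=\Delta$ is given. Identify $A=A_{\Sigma_0}$ with $\MS$ by a chart inducing the identity of $\Sigma_0$. This chart is unique up to translation.

\begin{prop}\label{Prop_action}
The action of $G$ extends uniquely to $X$. The fixed set of $u\in U_\alpha^*$ in $A$ is the half-apartment $A\cap uA$.
\end{prop}
\begin{proof}
Consider the panels $p$ for which $u:p\to up$ preserves $\omega$. By Lemma~\ref{Lem_perspectivity} this set is closed under opposition. In a thick spherical building two panels of the same type have a common opposite. So it suffices to find one such panel of each type $i$.

Choose a neighbour $j$ of $i$ in the diagram, and an $\{i,j\}$-residue of $\Sigma_0$ meeting $\alpha$. It has at least three consecutive chambers in $\alpha$. Hence some $i$-panel has two chambers in $\alpha$, and $u$ acts trivially on it. Thus $G$ preserves $\omega$, and Proposition~\ref{Prop_extension} gives the action.

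Let $\iota:A\to uA$ be canonical. Then $\iota^{-1}u$ is trivial on $\Sigma_0$, so it is a translation of $A$. The wall of any root $\beta\neq\pm\alpha$ has a panel with two chambers in $\alpha$. A mark $e$ in this panel is fixed by $u$. By Lemma~\ref{Lem_transport} the translation preserves $M(\Sigma_0,e)$. The roots $\beta\neq\pm\alpha$ span $V^*$, so the translation is zero and $u|_A=\iota$.
\end{proof}

\begin{prop}\label{Prop_valuation}
Define $\varphi^X$ by $A\cap uA=D(\alpha,\varphi^X_\alpha(u))$. Then $\varphi^X$ is a valuation.
\end{prop}
\begin{proof}
Axiom (V1) holds because $U_{\alpha,k}$ is the pointwise stabilizer of $D(\alpha,k)$ in $U_\alpha$.

Let $c_1\in\alpha$ and $c_2\notin\alpha$ be adjacent in $\Sigma_0$. Since $m(u)=u'uu''$ interchanges them, we have $uc_2=u'^{-1}c_1$ and $u^{-1}c_2=u''c_1$. By the definition of the wall of a mark, $u$, $u'$ and $u''$ all have the same wall. So $m(u)$ fixes this wall pointwise and is the reflection in it. Lemma~\ref{Lem_V3} gives (V3).

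For (V2), consider a product $g=u_1\cdots u_k$ along a gallery as in (M3). We claim that if $g$ fixes $x\in A$, then so does every factor. We have $gc_0=c_0$ and $gc_1=u_1c_1$. As $g$ fixes $x$, it follows that $\pi_x(u_1c_1)\neq\pi_x(c_0)$. By Lemma~\ref{Lem_germ} we get $x\in u_1A$, so $u_1$ fixes $x$. The claim follows by induction.

The roots in (V2) are those crossed by a minimal gallery in a residue of rank two. Apply the claim to $[u,v]$ and a point $x$ with $\alpha(x)=-k$ and $\beta(x)=-l$.
\end{proof}

\section{The building of a valuation}\label{Sec_construction}

In this section $\varphi$ is an arbitrary $\Lambda$-valuation. Let $N$ act on $\MS$ as in Lemma~\ref{Lem_V3}, and let $H_0\subset H$ be the kernel of this action.

\subsection{Parahoric subgroups}
The three lemmas of this subsection are modeled on \cite[\S\S6--7]{BT}; compare also \cite{HIL}.

\begin{lemma}\label{Lem_rankone}
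Let $u\in U_\alpha^*$ and $v\in U_{-\alpha}^*$ with $\varphi(u)+\varphi(v)>0$. Then $uv=v_1hu_1$ with $v_1\in U_{-\alpha}$, $h\in H_0$ and $u_1\in U_\alpha$, where $\varphi(v_1)=\varphi(v)$ and $\varphi(u_1)=\varphi(u)$.
\end{lemma}
\begin{proof}
By \eqref{Equ_m} we can write $v=a\,m(v)\,b$ with $a,b\in U_\alpha$ and $\varphi(a)=-\varphi(v)<\varphi(u)$. Then $z=ua$ has $\varphi(z)=-\varphi(v)$. So $z=v_1m(z)v_2$ with $v_1,v_2\in U_{-\alpha}$ and $\varphi(v_1)=\varphi(v)$. The elements $m(z)$ and $m(v)$ act as the same reflection, hence $h=m(z)m(v)\in H_0$. This gives $uv=v_1hu_1$ with $u_1=m(v)^{-1}v_2\,m(v)\,b\in U_\alpha$.

By (M4) such a factorization is unique. Applying the same argument to $v^{-1}u^{-1}$ therefore shows that $\varphi(u_1)=\varphi(u)$.
\end{proof}

\begin{notation}
Let $\xi$ be either a point $x\in\MS$ or a pair $(x,d)$ with $d$ a chamber of $\Sigma_0$. The pair stands for the germ of $x+C_d$. Put $U_{\alpha,x}=U_{\alpha,-\alpha(x)}$ and
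$$U_{\alpha,(x,d)}=\begin{cases}U_{\alpha,x}&\text{if }\alpha\in\Phi_d,\\ \{u\in U_\alpha:\alpha(x)+\varphi(u)>0\}&\text{otherwise.}\end{cases}$$
Let $N_x$ be the stabilizer of $x$ in $N$, and let $N_{(x,d)}=H_0$. Let $U^c_\xi$ be generated by the $U_{\alpha,\xi}$ with $\alpha\in\Phi_c$. Let $P_\xi$ be generated by $N_\xi$ and all $U_{\alpha,\xi}$.
\end{notation}

By (V2), a commutator of elements of $U_{\alpha,\xi}$ and $U_{\beta,\xi}$ has its factors in the groups $U_{\gamma,\xi}$. For $\xi=(x,d)$ note that $\gamma\notin\Phi_d$ forces $\alpha\notin\Phi_d$ or $\beta\notin\Phi_d$. By induction on the length, the product of the $U_{\beta_j,\xi}$ along a minimal gallery is a group. In particular $U^c_\xi$ is the product along any minimal gallery from $c$ to $-c$.

\begin{lemma}\label{Lem_factor}
For every chamber $c$ of $\Sigma_0$ we have $P_\xi=U^c_\xi\,U^{-c}_\xi\,N_\xi$.
\end{lemma}
\begin{proof}
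We first show that $U_{\alpha,\xi}U_{-\alpha,\xi}\subset U_{-\alpha,\xi}U_{\alpha,\xi}N_\xi$. Let $u\in U_{\alpha,\xi}$ and $v\in U_{-\alpha,\xi}$ be non-trivial. If $\varphi(u)+\varphi(v)>0$, use Lemma~\ref{Lem_rankone}. Otherwise $\xi$ is a point $x$ on the wall of $u$. Then $u=a\,m\,b$ with $a,b\in U_{-\alpha,x}$ and $m=m(u)\in N_x$, and $uv=a\cdot(m\,bv\,m^{-1})\cdot m$.

Let $Y_c$ be the right-hand side of the assertion. Let $c'$ be adjacent to $c$, with $\Phi_c\setminus\Phi_{c'}=\{\alpha\}$. Let $Q^\pm$ be generated by the $U_{\beta,\xi}$ with $\pm\beta\in\Phi_c\cap\Phi_{c'}$. Both groups are normalized by $U_{\alpha,\xi}$ and $U_{-\alpha,\xi}$. Hence
$$Y_c=Q^+Q^-U_{\alpha,\xi}U_{-\alpha,\xi}N_\xi=Q^+Q^-U_{-\alpha,\xi}U_{\alpha,\xi}N_\xi=Y_{c'} .$$
So $Y_c$ does not depend on $c$. It is therefore stable under left multiplication by each $U_{\alpha,\xi}$. Also $nY_c=Y_{nc}$ for $n\in N_\xi$. Thus $Y_c=P_\xi$.
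\end{proof}

\begin{lemma}\label{Lem_Iwasawa}
Every chamber of $\Delta$ lies in $P_{(x,d)}\Sigma_0$.
\end{lemma}
\begin{proof}
Since $\Delta$ is connected, it suffices to treat a mark $e$ of $\Sigma_0$. Let its panel contain $c_1\in\alpha$ and $c_2\in-\alpha$. Then $e=uc_2=u'^{-1}c_1$ for some $u\in U_\alpha^*$. By \eqref{Equ_m} one of $u$ and $u'$ lies in $P_{(x,d)}$.
\end{proof}

\subsection{The space and its sectors}

\begin{definition}
Let $X(\varphi)$ be the quotient of $G\times\MS$ by the relation
$$(g,x)\sim(h,y)\quad\Longleftrightarrow\quad y=nx\text{ and }g^{-1}hn\in P_x\text{ for some }n\in N.$$
Let $f(x)$ be the class of $(1,x)$. Put $A=f(\MS)$ and $\App=\{g\circ f\circ w:g\in G,\ w\in W\}$.
\end{definition}

This is an equivalence relation because $nP_xn^{-1}=P_{nx}$. We have $nf(x)=f(nx)$ for $n\in N$. Moreover $gf(y)=f(x)$ holds if and only if $g\in P_xn$ for some $n\in N$ with $ny=x$. Lemma~\ref{Lem_factor} and (M4) give $P_x\cap N=N_x$, so $f$ is injective and $P_x$ is the stabilizer of $f(x)$. Each element of $P_{(x,d)}$ fixes a neighbourhood of $f(x)$ in $f(x+C_d)$, since each generator does.

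For $v\in U^c$ put $\Fix(v)=\{y\in\MS:v\in U^c_y\}$. By (M3) this is the intersection of the half-apartments $D(v_\alpha)$, where the $v_\alpha$ are the non-trivial factors of $v$. So it is a non-empty polyhedron, stable under addition of $C_c$.

\begin{lemma}\label{Lem_fix}
Let $v\in U^c$. Then $vf(y')=f(y)$ if and only if $y=y'\in\Fix(v)$.
\end{lemma}
\begin{proof}
Suppose $vf(y')=f(y)$. Then $v=v^+v^-n'n$ with $v^\pm\in U^{\pm c}_y$, $n'\in N_y$ and $ny'=y$. By (M4) we get $n'n=1$, and then $v^-=1$. Hence $y=y'$ and $v\in U^c_y$. The converse is clear.
\end{proof}

\begin{prop}\label{Prop_A2}
The space $X(\varphi)$ satisfies \textup{(A2)}.
\end{prop}
\begin{proof}
It suffices to compare $f$ with $gf$. Let $\Omega=f^{-1}(gA)$ be non-empty, and define $\tau$ on $\Omega$ by $f(y)=gf(\tau y)$. Take $x\in\Omega$ and a chamber $c$. Then $g=v^+v^-n$ with $v^\pm\in U^{\pm c}_x$ and $n\in N$. The element $v^+$ fixes $f(x+C_c)$ pointwise. So Lemma~\ref{Lem_fix} gives
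$$\Omega\cap(x+C_c)=\Fix(v^-)\cap(x+C_c),$$
and $\tau=n^{-1}$ on this polyhedron. As $\Fix(v^-)$ is stable under addition of $-C_c$, the polyhedron contains $\seg(x,y)$ whenever it contains $y$. Letting $c$ and $x$ vary, we obtain the hypotheses of Lemma~\ref{Lem_transfer}(2).
\end{proof}

\begin{lemma}\label{Lem_sector}
Let $z\in X(\varphi)$ and let $e$ be a chamber of $\Delta$. There is exactly one sector of the form $gf(y+C_c)$ with $gf(y)=z$ and $gc=e$. We denote it by $[z,e)$.
\end{lemma}
\begin{proof}
For existence we may assume $z=f(x)$, and we apply Lemma~\ref{Lem_Iwasawa}. For uniqueness we may assume that one of the sectors is $f(x+C_c)$, with $z=f(x)$ and $e=c$. Absorbing an element of $N$ and using (M4), we can write the other as $vf(y+C_c)$ with $v\in U^c$. By Lemma~\ref{Lem_fix} we have $y=x$, and $v$ fixes $f(x+C_c)$.
\end{proof}

Every sector is of the form $[z,e)$. The remaining axioms all come from the following normal form.

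\begin{prop}\label{Prop_normalform}
Let $S$ be a sector based at $f(x)$ and let $d$ be any chamber of $\Sigma_0$. Then
$$S=vf(x+C_c)\quad\text{for some chamber $c$ of $\Sigma_0$ and some } v\in U^{-c}_{(x,d)}.$$
If $S$ has the same germ as $f(x+C_d)$, then $c=d$.
\end{prop}
\begin{proof}
Let $S=[f(x),e)$. By Lemma~\ref{Lem_Iwasawa} we have $e=gc$ with $g\in P_{(x,d)}$ and $c\in\Sigma_0$. By Lemma~\ref{Lem_factor} we have $g\in vU^cH_0$ with $v\in U^{-c}_{(x,d)}$. So $e=vc$, and Lemma~\ref{Lem_sector} gives the formula. The last assertion holds because $v$ fixes the germ of $f(x+C_d)$.
\end{proof}

\begin{thm}\label{Thm_existence}
The space $X=X(\varphi)$ is a $\Lambda$-building over $\Delta$, and $\varphi^X=\varphi$.
\end{thm}
\begin{proof}
Axiom (A1) is clear, and (A2) is Proposition~\ref{Prop_A2}. In Proposition~\ref{Prop_normalform} the apartment $vA$ contains $S$ and the germ of $f(x+C_d)$. Translating by $G$ we obtain the following statement, which implies (GG).
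\begin{equation}\label{Equ_GS}
\text{A sector and a germ with the same base point lie in an apartment.}
\end{equation}

For (CO) we may assume that the sectors $S$ and $S'$ have the germs of $f(x+C_c)$ and $f(x-C_c)$. Put $\xi=(x,c)$. By Proposition~\ref{Prop_normalform},
$$S=vf(x+C_c),\qquad S'=v'f(x-C_c)$$
with $v\in U^{-c}_\xi$ and $v'\in U^c_x=U^c_\xi$. Lemma~\ref{Lem_factor} gives $v^{-1}v'=a^+a^-h$ with $a^\pm\in U^{\pm c}_\xi$ and $h\in H_0$. Put
$$g=va^+=v'h^{-1}(a^-)^{-1}.$$
Since $a^\pm$ fixes $f(x\pm C_c)$ and $h$ fixes $A$, the apartment $gA$ contains $S$ and $S'$. It is the only such apartment by (A2), as no proper polyhedron contains two opposite sectors.

We turn to (A3). Fix $z\in X$, and let $\Omega$ be the set of all $y\in\MS$ such that $f(y)$ and $z$ lie in an apartment. We have to show that $\Omega=\MS$. For each chamber $c$ of $\Sigma_0$ the sector $[z,c)$ lies in an apartment $v_cA$ with $v_c\in U^c$, by (M4). We claim that
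$$\Omega=\bigcup_{c\in\Sigma_0}\Fix(v_c).$$
The right-hand side is clearly contained in $\Omega$. Conversely let $y\in\Omega$, and choose a sector $S$ based at $f(y)$ containing $z$. Write $S=vf(y+C_c)$ with $v\in U^{-c}_y$, and $z=vf(y')$ with $y'\in y+C_c$. Then $[z,-c)=vf(y'-C_c)$ contains $vf(y)=f(y)$. So $f(y)\in v_{-c}A$, and $y\in\Fix(v_{-c})$ by Lemma~\ref{Lem_fix}.

Thus $\Omega$ is a non-empty finite union of polyhedra. Applying \eqref{Equ_GS} to $S$ and each of the finitely many germs of $A$ at $f(y)$ shows that $\Omega$ is open. Lemma~\ref{Lem_transfer}(1) gives $\Omega=\MS$. Hence $X$ is a $\Lambda$-building.

The group $G$ is transitive on the chambers of $\partial X$. The stabilizer of the class of $f(C_c)$ contains $U^cH$ and meets $N$ in $H$. By (M4) it equals $U^cH$. This gives a $G$-equivariant bijection between the chambers of $\Delta$ and those of $\partial X$. It maps each apartment $g\Sigma_0$ isomorphically onto $\partial(gA)$, preserving types, so it is an isomorphism of buildings. Finally $\varphi^X=\varphi$ by Lemma~\ref{Lem_fix}.
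\end{proof}

\section{The main result}\label{Sec_main}

An isomorphism of $\Lambda$-buildings over $\Delta$ is required to induce the identity on $\Delta$.

\begin{thm}\label{Thm_main}
Let $\Delta$ and $G$ be as in \ref{Not_Moufang}. The action of $G$ on $\Delta$ extends uniquely to every $\Lambda$-building over $\Delta$. The maps $X\mapsto\varphi^X$ and $\varphi\mapsto X(\varphi)$ induce inverse bijections between the isomorphism classes of $\Lambda$-buildings over $\Delta$ and the equipollence classes of $\Lambda$-valuations.
\end{thm}
\begin{proof}
The first assertion is Proposition~\ref{Prop_action}. Translating the chart of $A$ moves $\varphi^X$ through its equipollence class. So by Proposition~\ref{Prop_valuation} the map $X\mapsto\varphi^X$ is well defined on classes. It is surjective by Theorem~\ref{Thm_existence}.

For adjacent $c_1\in\alpha$, $c_2\in-\alpha$ and $u,v\in U_\alpha^*$ we have
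$$\omega(c_1,c_2;uc_2,vc_2)=\varphi^X(v)-\varphi^X(u).$$
Since $\omega$ is $G$-invariant, (M1) shows that the class of $\varphi^X$ determines $\omega$ on all panels. Injectivity follows from Proposition~\ref{Prop_extension}, applied to the identity of $\Delta$.
\end{proof}

\begin{remark}\label{Rem_T}
Suppose that $X$ comes with a smaller atlas $\App'$, for a subgroup $W'\supset\sW$ of $W$, and let $f\in\App'$ be the chart of $A$. If $gf\in\App'$ and $u$ lies in a root group, then $guf$ agrees with $gf$ on a half-apartment. So $guf\in\App'$ by (A1) and (A2). Hence $\App'=G\circ f\circ W'$, and $(X,\App')$ is determined by $\varphi^X$ and $W'$.
\end{remark}

\section{Norms on the simple root groups}\label{Sec_criterion}

We now reduce a valuation to data that can be read off from the diagram. For real valuations, criteria for extending a function from one root group to the root datum are found in \cite{TitsComo} and \cite{Weiss}. The criterion below is in the same spirit.

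For non-trivial root elements $x,y$ put $x*y=m(x)\,y\,m(x)^{-1}$. Let $\beta_1,\dots,\beta_{2n}$ be the roots in a plane spanned by two roots, in cyclic order. The following formula is well known \cite[Chapter 6]{TW}.

\begin{lemma}\label{Lem_extreme}
Let $n\geq3$, $x\in U_{\beta_1}^*$ and $y\in U_{\beta_n}^*$. Write $[x,y]=z_2\cdots z_{n-1}$ with $z_k\in U_{\beta_k}$. Then $z_2=x*y$ and $z_{n-1}=(y*x)^{-1}$.
\end{lemma}
\begin{proof}
Let $m(x)=x'xx''$. The element $x''\in U_{\beta_{n+1}}$ commutes with $y$. So
$$xyx^{-1}=x'^{-1}(x*y)\,x'\in(x*y)\,U_{\beta_3}\cdots U_{\beta_n}.$$
This gives $z_2$. Interchanging $x$ and $y$ gives $z_{n-1}$.
\end{proof}

\begin{prop}\label{Prop_V2}
If $\Delta$ is not a hexagon or an octagon, then \textup{(V1)} and \textup{(V3)} imply \textup{(V2)}.
\end{prop}
\begin{proof}
In every plane we have $n\leq4$. Take non-trivial elements of two root groups with independent roots, and a point $o$ on both of their walls. We must show that each factor of their commutator lies in the group $U_{\gamma,o}$ of its root $\gamma$. For neighbouring roots the commutator is trivial. For the pair $\beta_1,\beta_n$ all factors are given by Lemma~\ref{Lem_extreme}. Their walls contain $o$, because $m(x)$ and $m(y)$ fix $o$.

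There remains a pair of orthogonal roots with $n=4$. Number the roots so that the two elements are $x''\in U_{\beta_5}^*$ and $y\in U_{\beta_3}^*$. Put $h=[x'',y]\in U_{\beta_4}$, and assume $h\neq1$. By (M2) there are $x\in U_{\beta_1}^*$ and $x'\in U_{\beta_5}^*$ with $m(x'')=m(x)=x'xx''$. The wall of $x$ contains $o$, and $y'=x*y$ lies in $U_{\beta_3,o}$. Since $x''yx''^{-1}=yh$, we have
$$x(yh)x^{-1}=x'^{-1}y'x'\in y'\,U_{\beta_4}.$$
Write $[x,h]=z_2z_3$ as in Lemma~\ref{Lem_extreme}. The left-hand side equals $([x,y]z_2)\cdot(yz_3)\cdot h$, with factors in $U_{\beta_2}$, $U_{\beta_3}$ and $U_{\beta_4}$. Hence $z_3=y^{-1}y'\in U_{\beta_3,o}$.

On the other hand $z_3^{-1}=h*x$. With $b=-\beta_1(\beta_4^\vee)>0$, axiom (V3) gives
$$0\leq\beta_3(o)+\varphi(z_3)=\big(\beta_1(o)+\varphi(x)\big)+b\big(\beta_4(o)+\varphi(h)\big).$$
The first bracket vanishes. Therefore $h\in U_{\beta_4,o}$.
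\end{proof}

Fix a basis $(\alpha_i)_{i\in I}$ of $\Phi$. Put $U_i=U_{\alpha_i}$ and $a_{ij}=-\alpha_j(\alpha_i^\vee)$.

\begin{definition}\label{Def_compatible}
A \emph{norm} on a root group is a map satisfying (V1). A family of norms $\varphi_i$ on the groups $U_i$ is \emph{compatible} if, for each ordered pair $(i,j)$ of neighbours in the diagram, the value
$$\varphi_j(y)+a_{ij}\varphi_i(x)\qquad(x\in U_i^*,\ y\in U_j^*)$$
depends only on $x*y$.
\end{definition}

\begin{thm}\label{Thm_criterion}
Suppose that $\Delta$ is not a hexagon or an octagon. Then restriction to the simple root groups is a bijection from $\Lambda$-valuations to compatible families of norms. Equipollence corresponds to adding a constant to each $\varphi_i$.
\end{thm}
\begin{proof}
By (V3) the restriction of a valuation is compatible and determines the valuation. The last assertion holds because the $\alpha_i$ form a basis of $V^*$. So let a compatible family be given.

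Let $h=m(x')^{-1}m(x)$ with $x,x'\in U_i^*$. Put $\delta=\varphi_i(x)-\varphi_i(x')$ and $t(h)=\delta\alpha_i^\vee$. We claim that
\begin{equation}\label{Equ_shift}
\varphi_j(hyh^{-1})=\varphi_j(y)-\alpha_j(t(h))\qquad\text{for all $j\in I$ and $y\in U_j^*$.}
\end{equation}
If $j\neq i$ is not a neighbour of $i$, then $h$ centralizes $U_j$. If $j$ is a neighbour, \eqref{Equ_shift} follows from $x'*(hyh^{-1})=x*y$.

To treat $U_i$ itself, choose a neighbour $j$ and put $a=a_{ij}>0$. Define $\varphi'$ on $U_{s_i\alpha_j}^*$ by $\varphi'(u*y)=\varphi_j(y)+a\varphi_i(u)$. Any element of this set can be written as $z=x^{-1}*y$, and then $hzh^{-1}=x'^{-1}*y$. Norms are invariant under inversion, so $\varphi'(hzh^{-1})=\varphi'(z)-a\delta$. Now evaluate $\varphi'$ on
$$h(u*y)h^{-1}=(huh^{-1})*(hyh^{-1}).$$
We find $\varphi_i(huh^{-1})=\varphi_i(u)-2\delta$, which proves the claim.

These elements $h$ generate $H$. Hence \eqref{Equ_shift} defines a homomorphism $t:H\to\MS$. For any $h\in H$ and $x\in U_i^*$ we have $m(x)^{-1}h\,m(x)\,h^{-1}=m(x)^{-1}m(hxh^{-1})$. Therefore
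$$t\big(m(x)^{-1}h\,m(x)\big)=t(h)-\alpha_i(t(h))\alpha_i^\vee=s_i\,t(h).$$
So $t$ is $N$-equivariant, and pushing $N$ out along $t$ gives an extension of $\sW$ by $\MS$. This extension splits, since $\sW$ is finite and $\MS$ is a $\Q$-vector space. Thus $N$ acts on $\MS$ through $W$, with the given linear parts, and $h\in H$ acts as the translation by $t(h)$.

For $x\in U_i^*$ the element $m(x)^2=m(x^{-1})^{-1}m(x)$ acts trivially. So $m(x)$ acts as a reflection $r_{\alpha_i,k(x)}$. By the formula for $t$, the function $k-\varphi_i$ is constant on $U_i^*$. After moving the origin, all these constants vanish.

Every root group is $N$-conjugate to some $U_i$. So each $m(u)$ with $u\in U_\alpha^*$ acts as a reflection $r_{\alpha,\varphi_\alpha(u)}$. This defines a family $\varphi$ extending the $\varphi_i$. Up to conjugation and an additive constant each $\varphi_\alpha$ is one of the $\varphi_i$, so (V1) holds. Lemma~\ref{Lem_V3} gives (V3), and Proposition~\ref{Prop_V2} gives (V2).
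\end{proof}

\section{Buildings of dimension at least three}\label{Sec_list}

We recall the classification of thick irreducible spherical buildings of rank at least three from \cite{Tits74}, in the form given in \cite[Chapters 16 and 40]{TW}. All of them are Moufang, and types $H_3$ and $H_4$ do not occur. By Lemma~\ref{Lem_extreme} the products $x*y$ can be read off from the commutator relations. We give their parameters up to inverses of the arguments and of the value. This ambiguity has no effect on Definition~\ref{Def_compatible}.

On a simple edge, both root groups are parametrized by the same alternative division ring. Both $x*y$ and $y*x$ are given by the product of the two parameters, in a fixed order. A double edge $\{i,j\}$ is of one of two kinds.

\begin{enumerate}[leftmargin=3em]
\item[(Q)] $U_i$ is the additive group of a field $k$. The group $U_j$ is a $k$-vector space $L\neq0$ with an anisotropic quadratic form $q$, whose bilinear form is $f$. We have
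$$t*a=ta,\qquad a*t=t\,q(a).$$
\item[(P)] There is an anisotropic pseudo-quadratic space $(K,K_0,\sigma,L,q)$ with skew-hermitian form $f$, where $L=0$ is allowed. We have $U_j=K$, and $U_i$ is the group
$$T=\{(a,t)\in L\times K:q(a)-t\in K_0\},\qquad (a,t)(b,s)=(a+b,\,t+s+f(b,a)).$$
Here $(a,t)^{-1}=(-a,-t^\sigma)$, and $t\neq0$ unless $(a,t)$ is trivial. We have
$$(a,t)*v=tv,\qquad v*(a,t)=(av,\,v^\sigma tv).$$
\end{enumerate}

In both cases there are two orthogonal positive roots of the edge whose groups are parametrized by $L$, respectively $T$. The commutator of their elements has parameter $\pm f(a,b)$. The building $\Delta$ belongs to at least one of the following families.

\begin{enumerate}
\item Type $A_n$ over a skew field $K$, or type $D_n$ or $E_n$ over a field $K$. All nodes carry $K$.
\item Type $B_n$ with a double edge of kind (Q) and $k=K$. The other nodes carry $K$.
\item Type $B_n$ with a double edge of kind (P). The other nodes carry $K$.
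\item Type $B_3$ or $F_4$ with a double edge of kind (Q), where $L=K$ is a $k$-algebra and $q(a)=aa^\sigma$. One further node carries $K$, and in type $F_4$ the last node carries $k$. In type $B_3$ the algebra $K$ is an octonion division algebra. In type $F_4$ it is a composition division algebra, or a field of characteristic two with $K^2\subset k$. The map $\sigma$ is the standard involution, which is trivial in the last case.
\end{enumerate}

A \emph{valuation} of $K$ is a map $\nu:K\to\Lambda\cup\{\infty\}$ with $\nu^{-1}(\infty)=\{0\}$, $\nu(st)=\nu(s)+\nu(t)$ and $\nu(s+t)\geq\min\{\nu(s),\nu(t)\}$. It need not be surjective, and it may be trivial.

\begin{thm}\label{Thm_list}
Let $\Delta$ be a thick irreducible spherical building of rank at least three. The isomorphism classes of $\Lambda$-buildings over $\Delta$ correspond bijectively to the valuations $\nu$ of $K$ which satisfy, according to the family of $\Delta$,
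\begin{enumerate}
\item no condition;
\item $2\nu(f(a,b))\geq\nu(q(a))+\nu(q(b))$ for all $a,b\in L$;
\item $\nu\circ\sigma=\nu$, and $2\nu(f(a,b))\geq\nu(t)+\nu(s)$ for all $(a,t),(b,s)\in T$;
\item $\nu\circ\sigma=\nu$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorems~\ref{Thm_main} and~\ref{Thm_criterion} we have to find the compatible families of norms up to constants. At each node carrying a division ring we normalize by $\varphi_i(1)=0$.

On a simple edge, compatibility says that $\varphi_i(s)+\varphi_j(t)$ depends only on $st$. Comparing $(s,t)$ with $(st,1)$ and $(1,st)$, we see that this holds if and only if $\varphi_i=\varphi_j$ is a valuation. This settles family (1).

On an edge of kind (Q), scale the roots so that $a_{ij}=2$ and $a_{ji}=1$. The first compatibility condition reads $\varphi_j(ta)=\varphi_j(a)+2\varphi_i(t)$. It forces $\varphi_i$ to be a valuation $\nu_0$ of $k$. The second says that $\nu_0(t)+\varphi_j(a)$ depends only on $tq(a)$. Taking $t=q(a)^{-1}$ gives $\varphi_j=\nu_0\circ q$ up to a constant, which we normalize to zero. Conversely these functions satisfy both conditions.

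In family (2) we have $\nu_0=\nu$, and it remains to decide when $\nu\circ q$ is a norm. The stated inequality is sufficient, since $q(a+b)=q(a)+q(b)+f(a,b)$. For necessity, note that by (V3) the valuation of the root datum is $\nu\circ q$ at the root $\alpha_j+2\alpha_i$, and $\nu$ at $\alpha_i+\alpha_j$. The inequality is then (V2) for the orthogonal roots $\alpha_j+2\alpha_i$ and $\alpha_j$, whose mean is $\alpha_i+\alpha_j$.

In family (4) the adjacent simple edge requires $\varphi_j=2\nu$ for a valuation $\nu$ of $K$. The first condition on the double edge then says $\nu_0=\nu|_k$. The second says $2\nu(a)=\nu(aa^\sigma)$, which means $\nu\circ\sigma=\nu$. In type $F_4$ the last node receives $\nu_0$ and imposes nothing further.

In family (3), scale the roots so that $a_{ij}=1$ and $a_{ji}=2$. The simple edges require $\varphi_j$ to be a valuation $\nu$. The first condition says that $\nu(v)+\varphi_i(a,t)$ depends only on $tv$. So $\varphi_i(a,t)=\nu(t)$ up to a constant. The second becomes $\nu(v^\sigma tv)=\nu(t)+2\nu(v)$, that is, $\nu\circ\sigma=\nu$. By the formulas for products and inverses in $T$, the stated inequality makes $\varphi_i$ a norm. It is necessary by (V2) for the roots $\alpha_i$ and $\alpha_i+2\alpha_j$, as in family (2).
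\end{proof}

\begin{example}
Let $k=\R(t_1,t_2,t_3)$, and let $\Lambda=\Q^3$ be ordered lexicographically. Let $\nu_0$ be the monomial valuation taking $t_i$ to the $i$-th basis vector. Let $K$ be the octonion algebra with structure constants $t_1,t_2,t_3$. The eight diagonal coefficients of its norm form $q$ have distinct values modulo $2\Z^3$. Hence $\nu_0(q(a))$ is the least value of a term of $q(a)$. So $K$ is a division algebra and $\nu=\frac12\nu_0\circ q$ is a $\sigma$-invariant valuation. We obtain a $\Lambda$-building of type $F_4$ whose group is not quasi-split and whose field is not Henselian.
\end{example}

\section{An application to groups}\label{Sec_application}

In \cite[Section 9]{Convexity} the convexity theorem is translated into a statement on double cosets, assuming that a sufficiently transitive group acts. We can now supply the group.

Let $X$ be a $\Lambda$-building whose building at infinity is as in \ref{Not_Moufang}. Assume that $X$ is thick with respect to $W$ in the sense of \cite[Definition 3.2]{Convexity}. This means that every wall bounds the intersection of two apartments. Every irreducible building of dimension at least three with this branching property is covered. Identify $A$ with $\MS$ as before. Let $P$ be the stabilizer of $0$ in $G$, and let $U=U^{-c}$ for a chamber $c$ of $\Sigma_0$. We write $\conv$ for the convex hull of \cite[Definition 8.1]{Convexity}.

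\begin{thm}
The group $H$ is transitive on $A$, and $G=UHP=PHP$. For $h,h'\in H$ we have
$$Uh'P\cap PhP\neq\emptyset\quad\Longleftrightarrow\quad h'0\in\conv(\sW.\,h0).$$
\end{thm}
\begin{proof}
Let $M$ be a wall of $A$ and $x\in M$. Let $p$ be a panel at infinity of $M$, meeting $\Sigma_0$ in $c_1,c_2$. Since $X$ branches at $M$, the panel $p$ has three chambers with distinct germs at $x$. One of them, say $e$, has a germ different from those of $c_1$ and $c_2$. By Lemma~\ref{Lem_germ} we get $M=M(\Sigma_0,e)$. So $N$ induces all reflections, and $H$ all translations.

By Theorem~\ref{Thm_main} we may take $X=X(\varphi)$. By Section~\ref{Sec_construction}, every point lies in $uA$ for some $u\in U$, and $P$ is transitive on the apartments through $0$. With (A3) this gives the two decompositions.

Let $\rho$ and $r$ be the retractions onto $A$ centered at $-c$ and at the germ of $C_c$. The fibres of $\rho$ are the orbits of $U$. For $x\in A$ we have $r^{-1}(\sW.x)=Px$, since both sets consist of the points with coordinates in $\sW.x$ in a chart with origin $0$. The equivalence is now the formula $\rho(r^{-1}(\sW.x))=\conv(\sW.x)$ of \cite[Theorem 8.12]{Convexity}.
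\end{proof}

\section{Loose ends}\label{Sec_loose}

Theorem~\ref{Thm_main} includes all Moufang polygons, and Theorem~\ref{Thm_criterion} includes all Moufang triangles and quadrangles. For hexagons and octagons our proof of Proposition~\ref{Prop_V2} does not apply. There the commutator axiom remains part of the description. It would be desirable to have one argument which removes it for all polygons.

We have not classified the two-dimensional buildings whose polygon at infinity is not Moufang. Free constructions produce these in abundance already in the simplicial case. By Proposition~\ref{Prop_extension} each of them is determined by its polygon and its cross ratios. We do not know which families of cross ratios occur.

\end{document}
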